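\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\ubd}{\overline{\dim}_B}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title[The generalised exceptional set]{Hausdorff dimension of the generalised
exceptional set of $p$-adic Cantor sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

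\begin{abstract}
Let $K$ be the set of $p$-adic integers whose digits are at most $k$. We determine the Hausdorff and packing dimension of the set of those $x$ for which $Mx\in K$ for infinitely many integers $M$ prime to $p$. For the $3$-adic Cantor set the dimension is $\frac12\log_32$. This closes the gap between the bounds of Abram and Lagarias and of Abram, Bolshakov and Lagarias. The same number is the limit of the largest possible dimension of an intersection of $N$ multiplicative translates of this Cantor set. For multipliers taken from a given set, we prove an upper bound in terms of an arithmetic rank of that set, and we show that it is attained for every value of the rank. The results also hold on the circle.
\end{abstract}

\maketitle

\section{Introduction and Statements}\label{sec:intro}

Let $p\geq3$ be a prime and let $1\leq k\leq p-2$ be an integer. Every $p$-adic integer has a unique expansion $x=\sum_{j\geq0}x_jp^j$ with digits $x_j\in\{0,\ldots,p-1\}$. We consider the \texttt{Cantor sets}
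\[
K=\Big\{\sum_{j\geq0}d_jp^j: 0\leq d_j\leq k\Big\}\subset\Z_p
\quad\text{and}\quad
K^{\T}=\Big\{\sum_{j\geq1}d_jp^{-j}:0\leq d_j\leq k\Big\}\subset\T=\R/\Z .
\]
Both have dimension $\log_p(k+1)$. We call the case $p=3$, $k=1$ the \texttt{ternary case}.

A \texttt{multiplier} is a positive integer not divisible by $p$. For a finite set $F$ of multipliers and an infinite set $\M$ of multipliers, let
\begin{align*}
C(F)&=\{x\in\Z_p: Mx\in K\text{ for every }M\in F\},\\
E(\M)&=\{x\in\Z_p: Mx\in K\text{ for infinitely many }M\in\M\}.
\end{align*}
Replacing $\Z_p$ and $K$ by $\T$ and $K^\T$ defines $C^\T(F)$ and $E^\T(\M)$. When $\M$ consists of all multipliers, we write $E_*$ and $E_*^\T$. The set $E_*$ is called the \texttt{generalised exceptional set}.

We denote the Hausdorff, packing and upper box dimension by $\dim_H$, $\dim_P$ and $\ubd$. On $\Z_p$ they refer to the usual metric, in which $x+p^L\Z_p$ has diameter $p^{-L}$. We will use that
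\begin{equation}\label{eq:dims}
\dim_HA\leq\dim_PA\leq\sup_i\ubd A_i\qquad\text{whenever }A\subset\bigcup_{i=1}^\infty A_i,
\end{equation}
see Falconer \cite{Fa}.

These sets originate in a conjecture of Erd\H{o}s \cite{Er}, according to which the ternary expansion of $2^n$ contains the digit $2$ for every $n>8$. Lagarias \cite{La} studied the same question for the sequences $2^nx$ with $x\in\Z_3$. In the ternary case he proved that $\dim_HC(\{1,M\})\leq\frac12$ for every multiplier $M>1$, and he conjectured that $E(\{2^n:n\geq0\})$ has Hausdorff dimension zero. His upper bound uses no special property of the powers of $2$. This led to the problem of finding the dimension of $E_*$, which measures how far such a general argument can go.

Abram and Lagarias \cite{AL} described the sets $C(F)$ by finite automata, and showed that $E_*$ has positive dimension. Later, together with Bolshakov \cite{ABL}, they improved the upper bound. The following estimates are the best that we know of.

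\begin{theorem}[Abram and Lagarias \cite{AL}; Abram, Bolshakov and Lagarias \cite{ABL}]\label{thm:old}
In the ternary case,
\[
0.3154\ldots=\frac12\log_32\leq\dim_H(E_*\cap K)\leq\log_3\frac{1+\sqrt5}{2}=0.4380\ldots.
\]
\end{theorem}

The upper bound is the dimension of $C(\{1,4\})$, so it cannot be improved by considering only two multipliers at a time. For larger sets $F$, the automata depend on the multipliers in a complicated way.

In this paper we find the exact value, for every $p$ and $k$. For $r\geq2$, let
\begin{equation}\label{eq:gamma}
P_r=\max\Big\{\prod_{l=1}^r(w_l+1):\ w_l\in\Z_{\geq0},\ \sum_{l=1}^rw_l=k\Big\}
\quad\text{and}\quad
\gamma_r=\frac1r\log_pP_r .
\end{equation}
Then $P_2=\lfloor(k+2)^2/4\rfloor$. Since $P_r\leq2^k$, we have $\gamma_r\to0$, and we put $\gamma_\infty=0$. In the ternary case, $\gamma_r=\frac1r\log_32$. Our main result is the following.

\begin{theorem}\label{thm:main}
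Each of the sets $E_*$, $E_*\cap K$ and $E_*^\T$ has Hausdorff and packing dimension
\[
\gamma_2=\frac12\log_p\Big\lfloor\frac{(k+2)^2}{4}\Big\rfloor .
\]
In particular, $\dim_HE_*=\frac12\log_32$ in the ternary case.
\end{theorem}

If $k\leq(p-1)/2$, the upper bound has a finite form which depends only on the number of multipliers.

\begin{theorem}\label{thm:uniform}
Suppose that $2k+1\leq p$. Let $F$ be any set of $N\geq p$ multipliers. Then
\[
\ubd C(F),\ \ubd C^\T(F)\leq\gamma_2+\varepsilon_N,
\qquad\text{where}\quad
\varepsilon_N=\frac{\log\binom{k+2}{2}}{2\log\frac{N}{p-1}} .
\]
On the other hand, for every $N$ there is a set $F$ of $N$ multipliers, containing $1$, for which both $C(F)$ and $C^\T(F)$ have Hausdorff dimension at least $\gamma_2$.
\end{theorem}

The lower bounds come from multipliers of the form $1+p^v$. Our last theorem quantifies how much the dimension must drop when such simple multipliers are not available.

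\begin{definition}\label{def:rank}
Let $\M$ be an infinite set of multipliers. Its \texttt{rank} $\rk(\M)$ is the least $r$ for which there are $a_1,\ldots,a_r\in\Q$ such that infinitely many $M\in\M$ have the form
\[
M=a_1p^{v_1}+\cdots+a_rp^{v_r}\quad\text{with }v_1,\ldots,v_r\in\Z_{\geq0}.
\]
If there is no such $r$, then $\rk(\M)=\infty$.
\end{definition}

A number $ap^v$ is a multiplier for at most one value of $v$, so the rank is always at least $2$. Passing to an infinite subset cannot decrease the rank.

\begin{theorem}\label{thm:rank}
For every infinite set $\M$ of multipliers,
\[
\dim_PE(\M),\ \dim_PE^\T(\M)\leq\gamma_{\rk(\M)} .
\]
Moreover, for every integer $r\geq2$ the set
\begin{equation}\label{eq:Mr}
\M_r=\Big\{\sum_{l=0}^{r-1}p^{l(rn+1)}:n\geq1\Big\}
\end{equation}
has rank $r$, and $\dim_HE(\M_r)=\dim_HE^\T(\M_r)=\gamma_r$.
\end{theorem}

\section{Applications and discussion}

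\subsection{Intersections of many translates}
Let $\Gamma_N$ be the supremum of $\dim_HC(F)$ over all sets $F$ of $N$ multipliers. The upper bounds of \cite{La,ABL} rest on estimates for two multipliers. Theorem~\ref{thm:uniform} identifies the limit of the whole sequence.

\begin{corollary}
In the ternary case, for every $N\geq3$,
\[
\frac12\log_32\leq\Gamma_N\leq\frac12\log_32+\frac{1}{2\log_3(N/2)} .
\]
\end{corollary}

We do not claim that this error term is optimal. We also do not know whether the bound $\gamma_r$ of Theorem~\ref{thm:rank} has a similarly uniform version for $r\geq3$.

\subsection{Central binomial coefficients}
By Kummer's theorem \cite{Ku}, $p\nmid\binom{2n}{n}$ if and only if no base $p$ digit of $n$ exceeds $(p-1)/2$. So the choice $k=(p-1)/2$ gives the following.

\begin{corollary}
Let $p$ be an odd prime and let $\gamma=\frac12\log_p\lfloor(p+3)^2/16\rfloor$. For every set $F$ of $N\geq p$ multipliers and every $X\geq1$,
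\[
\#\Big\{1\leq n\leq X:\ p\nmid\binom{2Mn}{Mn}\text{ for every }M\in F\Big\}\leq c(F)\,X^{\gamma+\varepsilon_N}.
\]
If $F\subset\M_2$, then the left-hand side is at least $c'X^{\gamma}$ for some $c'>0$ and all large $X$.
\end{corollary}

\begin{proof}
The upper bound is Proposition~\ref{prop:uniform} below, applied with the least $L$ for which $p^L>X$. For the lower bound, count the integers in the set $Y$ of Lemma~\ref{lem:lower}, with $r=2$.
\end{proof}

\subsection{The rank of some sets of multipliers}
Classical Diophantine theorems give the rank in many cases.

\begin{example}
The squares prime to $p$ have rank $3$. The numbers $(1+p^n)^2$ show that the rank is at most $3$.

Suppose that infinitely many such squares have the form $a_1p^{v_1}+a_2p^{v_2}$ with $v_1\leq v_2$. No infinite set of multipliers has rank one, so $a_1a_2\neq0$ and $v_2-v_1\to\infty$. The squares are prime to $p$, so $v_1$ is eventually constant. Fixing $v_2$ modulo $3$, we get infinitely many integral points on a curve $y^2=a+bz^3$ with $a,b\in\Q\setminus\{0\}$. This contradicts Siegel's theorem \cite[Chapter~IX]{Si}.

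Hence, in the ternary case, the set of $x$ such that $m^2x\in K$ for infinitely many $m$ prime to $3$ has dimension at most $\frac13\log_32$.
\end{example}

\begin{example}
Let $\M$ be an infinite set of multipliers with only finitely many prime factors in total. Then $\rk(\M)=\infty$.

To see this, we use the $S$-unit theorem \cite{Ev}: for a finitely generated group $G\subset\Q^\times$ and fixed $a_l\in\Q^\times$, the equation $\sum_la_lg_l=1$ has only finitely many solutions $g_l\in G$ without a vanishing subsum. If $M=\sum_la_lp^{v_l}$, delete vanishing subsums and divide by $M$. It follows that some $p^{v_l}/M$ lies in a fixed finite set. As $p\nmid M$, there are only finitely many such $M$.

So the bound of Theorem~\ref{thm:rank} is zero for these sets. For the powers of $2$, this is the value conjectured in \cite{La}. A dimension bound gives no information about the single point $x=1$, so it does not bear on the conjecture of Erd\H{o}s itself.
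\end{example}

\subsection{Outline of the argument}
Suppose that $Mx$ and $M'x$ both lie in $K$, and that $M-M'$ is exactly divisible by $p^v$. The difference of the $j$th digits of $Mx$ and $M'x$ is then tied to the digit $x_{j-v}$. With many multipliers, one position $j$ is tied to many earlier positions. If these differences fill a wide interval, little freedom is left for $x_j$. If they fill a narrow one, little freedom is left at all the earlier positions. In Section~\ref{sec:uniform} we turn this trade-off into an entropy inequality and prove the upper bound of Theorem~\ref{thm:uniform}. The inequality adapts the method of Kahn \cite{Ka} for counting independent sets in regular bipartite graphs, and its extension to graph homomorphisms by Galvin and Tetali \cite{GT}.

For Theorem~\ref{thm:rank}, compactness lets us write suitable multipliers as a sum of $r$ fixed $p$-adic units, shifted to far apart positions, plus a remainder. A block of digits of $Mx$ is then a sum of $r$ blocks. These become almost independent after conditioning on the very low digits of $x$. This step is a finite version of the standard argument that a process is asymptotically independent of its remote past, relative to its tail $\sigma$-algebra. The Cauchy--Davenport theorem limits the total entropy of independent blocks whose sum lies in $K$. The principle that adding independent digit processes must raise the entropy is that of Lindenstrauss, Meiri and Peres \cite{LMP}; here we need it with the sharp constant.

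We prove the additive estimates in Section~\ref{sec:sumsets} and apply them in Section~\ref{sec:rank}. Section~\ref{sec:final} contains the lower bounds, which extend the construction of \cite{AL}, and completes the proofs.

\section{Preliminaries}

\subsection{A counting function}
For $y\in\Z_p$ we put $y_j=0$ when $j<0$. We write $\ord y$ for the $p$-adic valuation, and $K_L$ for the image of $K$ in $\Z/p^L\Z$. For a finite set $F$ of multipliers, let
\[
\mathcal N(F,L)=\max_{(t_M)\in\Z^F}\#\{x\in\Z/p^L\Z:\ Mx+t_M\in K_L\text{ for every }M\in F\}
\]
and
\[
\delta(F)=\limsup_{L\to\infty}\frac1L\log_p\mathcal N(F,L).
\]
The translations $t_M$ allow us to treat $\Z_p$ and $\T$ together.

\begin{lemma}\label{lem:box}
Both $\ubd C(F)$ and $\ubd C^\T(F)$ are at most $\delta(F)$.
\end{lemma}

\begin{proof}
For $C(F)$, take $t_M=0$. Now let $x\in[0,1)$ represent a point of $C^\T(F)$, and let $a=\lfloor p^Lx\rfloor$. For $M\in F$ we have $\lfloor p^LMx\rfloor=Ma+t_M$ with $0\leq t_M<M$. Since $k<p-1$, every sum $\sum_{j\geq1}d_jp^{-j}$ with $0\leq d_j\leq k$ is less than $1$. Hence $Mx\in K^\T$ implies that $\lfloor p^LMx\rfloor$ reduces to an element of $K_L$. So $a$ takes at most $\mathcal N(F,L)\prod_{M\in F}M$ values.
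\end{proof}

\begin{lemma}\label{lem:cover}
Let $\M$ be an infinite set of multipliers and let $\gamma\geq0$. Suppose that
\[
\inf\{\delta(F):F\subset S\text{ finite}\}\leq\gamma\quad\text{for every infinite }S\subset\M .
\]
Then $E(\M)$ and $E^\T(\M)$ have packing dimension at most $\gamma$.
\end{lemma}

\begin{proof}
Let $\varepsilon>0$ and $x\in E(\M)$. The set $\{M\in\M:Mx\in K\}$ is infinite, so $x\in C(F)$ for some finite $F$ with $\delta(F)<\gamma+\varepsilon$. There are only countably many finite sets $F$. Thus $\dim_PE(\M)\leq\gamma+\varepsilon$ by \eqref{eq:dims} and Lemma~\ref{lem:box}. The same argument applies on $\T$.
\end{proof}

\subsection{Entropy}
All random variables below take finitely many values. We write $H$ for Shannon entropy and $I$ for mutual information, with natural logarithms; see \cite{CT} for their basic properties. For a $\sigma$-algebra $\G$, let
\begin{equation}\label{eq:Theta}
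\begin{split}
\Theta(U_1,\ldots,U_r\mid\G)&=\sum_{l=1}^rH(U_l\mid\G)-H(U_1,\ldots,U_r\mid\G)\\
&=\sum_{l=1}^{r-1}I(U_l;U_{l+1},\ldots,U_r\mid\G).
\end{split}
\end{equation}
When $\G$ is trivial, $\Theta$ is the relative entropy of the joint law with respect to the product of the marginals. In that case Pinsker's inequality gives
\begin{equation}\label{eq:Pinsker}
\Big|\mathbb P(U_1=u_1,\ldots,U_r=u_r)-\prod_{l=1}^r\mathbb P(U_l=u_l)\Big|\leq\sqrt{\Theta/2}
\end{equation}
for all $u_1,\ldots,u_r$.

\section{The uniform bound for finitely many multipliers}\label{sec:uniform}

We first select multipliers which separate from a common one at different digits.

\begin{lemma}\label{lem:select}
Every set $F$ of $N\geq p$ multipliers contains elements $M_0,\ldots,M_n$, with $n\geq\log_p\frac N{p-1}$, such that the numbers $v_i=\ord(M_i-M_0)$ satisfy
\[
1\leq v_1<\cdots<v_n<\infty .
\]
\end{lemma}

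\begin{proof}
Let $F_1$ be a largest intersection of $F$ with a residue class modulo $p$. Then $\#F_1\geq N/(p-1)>1$.

Suppose that $F_i$ is defined and has at least two elements. Let $v_i$ be the least valuation of a difference of two of them. Then $F_i$ meets at least $2$ and at most $p$ residue classes modulo $p^{v_i+1}$. Let $F_{i+1}$ be a largest of these intersections, and choose $M_i\in F_i\setminus F_{i+1}$.

The process stops at a singleton $F_{n+1}=\{M_0\}$, and $\#F_1\leq p^n$. By construction, $\ord(M_i-M_0)=v_i$, and these numbers are positive and strictly increasing.
\end{proof}

\begin{proposition}\label{prop:uniform}
Suppose that $2k+1\leq p$, and let $F$ be a set of $N\geq p$ multipliers. Then there is a constant $c(F)$ such that
\[
\mathcal N(F,L)\leq c(F)\,p^{(\gamma_2+\varepsilon_N)L}\quad\text{for every }L\geq1 .
\]
\end{proposition}

\begin{proof}
Take $M_0,\ldots,M_n$ and $v_1,\ldots,v_n$ from Lemma~\ref{lem:select}. We may assume that $L>v_n$. Fix translations attaining the maximum in $\mathcal N(F,L)$, and let $x$ be uniformly distributed on the corresponding set of residues. Write $x_{<j}=(x_0,\ldots,x_{j-1})$ and $h_j=H(x_j\mid x_{<j})$. Then
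\[
\log\mathcal N(F,L)=\sum_{j=0}^{L-1}h_j .
\]
Put $y^{(i)}=M_ix+t_{M_i}\in K_L$, and consider the digit differences
\[
b_i(j)=y^{(i)}_j-y^{(0)}_j\in\{-k,\ldots,k\}.
\]
For $j<L$ they satisfy
\[
\sum_{s=0}^jb_i(s)p^s\equiv(M_i-M_0)x+t_{M_i}-t_{M_0}\pmod{p^{j+1}} .
\]
The integers $-k,\ldots,k$ are distinct modulo $p$. Hence the vector $(b_i(0),\ldots,b_i(j))$ and the residue on the right determine each other. For $1\leq i\leq n$ and $v_n\leq j<L$, this has two consequences:
\begin{enumerate}
\item[(a)] $b_i(j)$ is a function of $x_0,\ldots,x_{j-v_i}$;
\item[(b)] $x_{j-v_i}$ is a function of $x_{<j-v_i}$ and $b_i(j)$.
\end{enumerate}

Fix such a $j$. Let $T=[T^-,T^+]$ be the smallest interval containing $b_0(j)=0$ and $b_1(j),\ldots,b_n(j)$, and let $w=T^+-T^-$. All the digits $y^{(i)}_j$ lie in $[0,k]$, so $w\leq k$. Therefore $T$ takes at most $\binom{k+2}2$ values.

By (a), $T$ is a function of $x_{<j}$. The digit $y^{(0)}_j$ lies in $[-T^-,k-T^+]$. Since $M_0$ is a unit, this digit and $x_{<j}$ together determine $x_j$. Thus
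\begin{equation}\label{eq:late}
h_j\leq\mathbb E\log(k+1-w).
\end{equation}
By (b), once $x_{<j-v_i}$ and $T$ are known, there are at most $w+1$ possibilities for $x_{j-v_i}$. Hence
\[
h_{j-v_i}\leq I(x_{j-v_i};T\mid x_{<j-v_i})+\mathbb E\log(w+1).
\]
The positions $j-v_i$ are distinct. So the chain rule gives
\[
\sum_{i=1}^nI(x_{j-v_i};T\mid x_{<j-v_i})\leq\sum_{s=0}^{L-1}I(x_s;T\mid x_{<s})=I(x;T)\leq\log\binom{k+2}2 .
\]
We combine these estimates with \eqref{eq:late} and with $(k+1-w)(w+1)\leq P_2$, and obtain
\[
nh_j+\sum_{i=1}^nh_{j-v_i}\leq n\log P_2+\log\binom{k+2}2 .
\]

Now sum over $v_n\leq j<L$. Each of the resulting $2n$ sums on the left omits $v_n$ of the terms $h_0,\ldots,h_{L-1}$, and each term is at most $\log p$. It follows that
\[
2n\big(\log\mathcal N(F,L)-v_n\log p\big)\leq L\Big(n\log P_2+\log\binom{k+2}2\Big).
\]
Since $n\geq\log_p\frac{N}{p-1}$, the claim holds with $c(F)=p^{v_n}$.
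\end{proof}

\section{Sumsets in the Cantor set}\label{sec:sumsets}

In this section $r\geq2$ is fixed, and $k\leq p-2$ is arbitrary. We recall the Cauchy--Davenport theorem \cite[Theorem~5.4]{TV}: non-empty sets $B_1,\ldots,B_r\subset\Z/p\Z$ satisfy
\[
\#(B_1+\cdots+B_r)\geq\min\Big\{p,\ 1+\sum_{l=1}^r(\#B_l-1)\Big\}.
\]

\begin{lemma}\label{lem:sumset}
Let $X_1,\ldots,X_r\subset\Z/p^W\Z$ be non-empty, and let $t\in\Z/p^W\Z$. If
\[
t+X_1+\cdots+X_r\subset K_W,
\]
then $\prod_l\#X_l\leq P_r^W$.
\end{lemma}

\begin{proof}
We use induction on $W$, the case $W=0$ being trivial. Let $B_l$ be the image of $X_l$ modulo $p$. Then $\#(B_1+\cdots+B_r)\leq k+1<p$. Hence $\sum_l(\#B_l-1)\leq k$, and so $\prod_l\#B_l\leq P_r$.

Let $b_l+pY_l$ be a largest intersection of $X_l$ with a residue class modulo $p$, where $Y_l\subset\Z/p^{W-1}\Z$. Then $\#X_l\leq\#B_l\cdot\#Y_l$. Write $t+\sum_lb_l=d+pt'$ with $0\leq d<p$. Deleting the lowest digit gives $t'+Y_1+\cdots+Y_r\subset K_{W-1}$, and the induction hypothesis applies.
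\end{proof}

We will add blocks taken from the middle of several expansions, so we must allow for an incoming carry. Let
\[
K_W^+=K_W-\{0,1,\ldots,r\}\subset\Z/p^W\Z .
\]

\begin{lemma}\label{lem:carry}
Let $X_1,\ldots,X_r\subset\Z/p^W\Z$ be non-empty. If $t+X_1+\cdots+X_r\subset K_W^+$, then $\prod_l\#X_l\leq p^{r^2}P_r^W$.
\end{lemma}

\begin{proof}
This is trivial for $W\leq r$, so let $W>r$. Let $b_l+p^rY_l$ be a largest intersection of $X_l$ with a residue class modulo $p^r$, where $Y_l\subset\Z/p^{W-r}\Z$. Then $\#X_l\leq p^r\#Y_l$. Write $t+\sum_lb_l=s+p^rt'$ with $0\leq s<p^r$.

For any choice of $y_l\in Y_l$, there is $c\in\{0,\ldots,r\}$ such that
\[
s+c+p^r\Big(t'+\sum_ly_l\Big)\in K_W .
\]
We claim that $e=\lfloor(s+c)/p^r\rfloor\in\{0,1\}$ depends only on $s$. If $s<p^r-r$, then $e=0$. Suppose that $s\geq p^r-r$. An integer with $r$ digits, none exceeding $k$, is at most
\[
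(p-2)\frac{p^r-1}{p-1}\leq p^r-1-r<s .
\]
So $s+c$ is not such an integer, and $e=1$. This proves the claim.

Consequently, $t'+e+Y_1+\cdots+Y_r\subset K_{W-r}$, and Lemma~\ref{lem:sumset} finishes the proof.
\end{proof}

Next we pass from sets to almost independent random variables.

\begin{lemma}\label{lem:entropy}
There is a constant $c_0=c_0(p,r)$, and for every $W\geq1$ a constant $c_W=c_W(p,r)$, with the following property. Let $U_1,\ldots,U_r,t$ be random elements of $\Z/p^W\Z$, and let $\G$ be a finite $\sigma$-algebra for which $t$ is measurable. If $t+U_1+\cdots+U_r\in K_W^+$ almost surely, then
\[
\sum_{l=1}^rH(U_l\mid\G)\leq W\log P_r+c_0+c_W\,\Theta(U_1,\ldots,U_r\mid\G).
\]
\end{lemma}

\begin{proof}
Both sides are averages over the atoms of $\G$. We may therefore assume that $\G$ is trivial and $t$ is constant. Put $q=p^W$.

If $\Theta\geq q^{-4r}$, then the inequality holds with $c_W=rq^{4r}\log q$, since its left-hand side is at most $r\log q$.

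Suppose that $\Theta<q^{-4r}$, and let
\[
X_l=\{u:\mathbb P(U_l=u)\geq q^{-2}\}.
\]
These sets are non-empty. By \eqref{eq:Pinsker}, the vector $(U_1,\ldots,U_r)$ takes every value in $X_1\times\cdots\times X_r$ with positive probability. Hence $t+X_1+\cdots+X_r\subset K_W^+$. Moreover, $\mathbb P(U_l\notin X_l)\leq1/q$, so
\[
H(U_l)\leq\log2+\log\#X_l+\frac{\log q}{q}\leq\log\#X_l+2 .
\]
Lemma~\ref{lem:carry} now gives the inequality with $c_0=r^2\log p+2r$.
\end{proof}

\section{The upper bound for multipliers of given rank}\label{sec:rank}

\subsection{Expansion along a subsequence}
The next lemma is the only place where the upper bound uses the rank.

\begin{lemma}\label{lem:flag}
Let $r\geq2$ be an integer, and let $S$ be an infinite set of multipliers with $\rk(S)\geq r$. Then there are distinct $M_1,M_2,\ldots\in S$, units $A_1,\ldots,A_r\in\Z_p^\times$, elements $R_i\in\Z_p$ and integers $0=v_{i,1}<\cdots<v_{i,r+1}$ such that
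\begin{equation}\label{eq:flag}
M_i=\sum_{l=1}^rp^{v_{i,l}}A_l+p^{v_{i,r+1}}R_i ,
\end{equation}
and $v_{i,l+1}-v_{i,l}\to\infty$ as $i\to\infty$ for every $1\leq l\leq r$.
\end{lemma}

\begin{proof}
Since $\Z_p^\times$ is compact, some sequence of distinct $M_i\in S$ converges to a unit $A_1$. Put $v_{i,1}=0$.

Suppose that $A_1,\ldots,A_l$ and the corresponding exponents have been chosen, in such a way that
\[
D_i=M_i-\sum_{s=1}^lp^{v_{i,s}}A_s\quad\text{satisfies}\quad\ord D_i-v_{i,l}\to\infty .
\]
Here $\ord0=\infty$. If $l=r$, we discard finitely many $i$ and choose integers $v_{i,r+1}\leq\ord D_i$ with $v_{i,r+1}-v_{i,r}$ positive and tending to infinity. This gives \eqref{eq:flag}.

Let $l<r$. We claim that $D_i=0$ for only finitely many $i$. Take a $\Q$-linear map $\lambda$ from the $\Q$-span of $1,A_1,\ldots,A_l$ to $\Q$ with $\lambda(1)=1$. If $D_i=0$, then $M_i=\sum_{s=1}^l\lambda(A_s)p^{v_{i,s}}$. Infinitely many such $i$ would give $\rk(S)\leq l<r$, which proves the claim.

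After discarding finitely many $i$, we may put $v_{i,l+1}=\ord D_i>v_{i,l}$. Along a subsequence, the units $p^{-v_{i,l+1}}D_i$ converge to a unit $A_{l+1}$. This completes the inductive step.
\end{proof}

\subsection{The entropy estimate}

\begin{proposition}\label{prop:rank}
Let $r\geq2$ be an integer, and let $S$ be an infinite set of multipliers with $\rk(S)\geq r$. Then
\[
\inf\{\delta(F):F\subset S\text{ finite}\}\leq\gamma_r .
\]
\end{proposition}

\begin{proof}
Take $M_i$ and $A_l$ from Lemma~\ref{lem:flag}, and let $F_m=\{M_1,\ldots,M_m\}$. Suppose that $\delta(F_m)>\gamma$ for every $m$. We will show that $\gamma\leq\gamma_r$.

For each $m$, choose $L_m\geq m$ with $\mathcal N(F_m,L_m)\geq p^{\gamma L_m}$, and choose translations $t_{m,M}$ attaining this count. Let $x=x^{(m)}$ be uniformly distributed on the corresponding residues. We represent them by integers in $[0,p^{L_m})$, so that $x\in\Z_p$. Then $H(x)\geq\gamma L_m\log p$. Let $\F_j$ be the $\sigma$-algebra generated by $x\bmod p^j$; it is trivial for $j\leq0$.

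Fix a free ultrafilter $\mathcal U$ on the positive integers. For numbers $a_m(j)$ which are bounded uniformly in $m\geq1$ and $j\in\Z$, put
\[
\langle a(j)\rangle=\lim_{m\to\mathcal U}\frac1{L_m}\sum_{j=0}^{L_m-1}a_m(j).
\]
This average is linear and monotone. It is unchanged if we shift $j$ by a constant, or if we alter a bounded number of terms for each $m$.

Fix $W\geq1$. For $y\in\Z_p$ and $j\in\Z$, denote the block of $W$ digits starting at position $j$ by
\[
y[j]=\sum_{s=0}^{W-1}y_{j+s}p^s\in\Z/p^W\Z .
\]
For $1\leq l\leq r$ and $n\geq0$, define
\[
\varphi_l(n)=\big\langle H\big((A_lx)[j]\mid\F_{j-n}\big)\big\rangle .
\]
Since $A_l$ is a unit, $\F_j$ and $(A_lx)[j]$ together generate $\F_{j+W}$. By the chain rule,
\begin{equation}\label{eq:phi0}
\varphi_l(0)=W\big\langle H(x_j\mid\F_j)\big\rangle\geq W\gamma\log p .
\end{equation}

Each function $\varphi_l$ is non-decreasing and bounded by $W\log p$. So, given $\eta>0$, there is $n_0$ such that
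\begin{equation}\label{eq:flat}
\varphi_l(n')-\varphi_l(n)\leq\eta\quad\text{for all }n'\geq n\geq n_0\text{ and }1\leq l\leq r .
\end{equation}
The functions $\varphi_l$ involve only the units $A_l$, and not any individual multiplier. We can therefore choose $i$, after $n_0$, so that $v_{i,l+1}-v_{i,l}\geq n_0+W$ for every $1\leq l\leq r$. Write $v_l=v_{i,l}$, and put
\[
U_l(j)=(p^{v_l}A_lx)[j]=(A_lx)[j-v_l]\qquad\text{and}\qquad\G_j=\F_{j-v_r}.
\]
We need three facts about these blocks.

First, each of them has large entropy. Indeed, $\G_j\subset\F_{j-v_l}$, so \eqref{eq:phi0} gives
\begin{equation}\label{eq:large}
\big\langle H(U_l(j)\mid\G_j)\big\rangle=\varphi_l(v_r-v_l)\geq W\gamma\log p .
\end{equation}

Second, they are almost independent given $\G_j$. Let $l<r$. The $\sigma$-algebra $\F_{j-v_{l+1}+W}$ contains $\G_j$, and $U_{l+1}(j),\ldots,U_r(j)$ are measurable with respect to it. Hence
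\[
I\big(U_l(j);U_{l+1}(j),\ldots,U_r(j)\mid\G_j\big)
\leq H(U_l(j)\mid\G_j)-H(U_l(j)\mid\F_{j-v_{l+1}+W}).
\]
The average of the right-hand side is $\varphi_l(v_r-v_l)-\varphi_l(v_{l+1}-v_l-W)$, which is at most $\eta$ by \eqref{eq:flat}. By \eqref{eq:Theta},
\begin{equation}\label{eq:indep}
\big\langle\Theta(U_1(j),\ldots,U_r(j)\mid\G_j)\big\rangle\leq r\eta .
\end{equation}

Third, their sum lies in a translate of $K_W^+$. Let $m\geq i$ and $0\leq j\leq L_m-W$. By \eqref{eq:flag},
\[
M_ix+t_{m,M_i}=\sum_{l=1}^rp^{v_l}A_lx+z,\qquad\text{where }z=p^{v_{r+1}}R_ix+t_{m,M_i}.
\]
The block $z[j]$ is measurable with respect to $\F_{j+W-v_{r+1}}\subset\G_j$. When we add the $r+1$ terms on the right, the carry into position $j$ lies in $\{0,\ldots,r\}$. The block of the left-hand side at position $j$ lies in $K_W$. Therefore
\[
z[j]+U_1(j)+\cdots+U_r(j)\in K_W^+ .
\]

We now apply Lemma~\ref{lem:entropy} for each such $m$ and $j$, and take the average. Using \eqref{eq:large} and \eqref{eq:indep}, we get
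\[
rW\gamma\log p\leq W\log P_r+c_0+c_Wr\eta .
\]
Let $\eta\to0$ with $W$ fixed. Then divide by $W$ and let $W\to\infty$. This gives $r\gamma\log p\leq\log P_r$, that is, $\gamma\leq\gamma_r$.
\end{proof}

\section{Lower bounds and the proofs of the main results}\label{sec:final}

\begin{lemma}\label{lem:lower}
For every $r\geq2$ there are compact sets $Y\subset K$ and $Y^\T\subset K^\T$ of Hausdorff dimension $\gamma_r$ such that $MY\subset K$ and $MY^\T\subset K^\T$ for every $M\in\M_r$.
\end{lemma}

\begin{proof}
Let $w_1,\ldots,w_r$ attain the maximum in \eqref{eq:gamma}, and extend them to an $r$-periodic sequence. Define
\[
Y=\Big\{\sum_{j\geq0}x_jp^j:0\leq x_j\leq w_j\Big\}
\quad\text{and}\quad
Y^\T=\Big\{\sum_{j\geq1}x_jp^{-j}:0\leq x_j\leq w_j\Big\}.
\]
These are missing digit sets in base $p^r$ with $P_r$ allowed digits, so both have dimension $\gamma_r$.

Let $M=\sum_{l=0}^{r-1}p^{l(rn+1)}$ and $x\in Y$. Then
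\[
Mx=\sum_{j\geq0}p^j\sum_{l=0}^{r-1}x_{j-l(rn+1)} .
\]
The indices in the inner sum run through all residues modulo $r$. So this sum is at most $w_1+\cdots+w_r=k$, and $Mx\in K$. For $x\in Y^\T$ the same computation applies modulo $1$, with the indices $j+l(rn+1)$.
\end{proof}

\begin{lemma}\label{lem:rankMr}
The set $\M_r$ defined in \eqref{eq:Mr} has rank $r$.
\end{lemma}

\begin{proof}
Clearly $\rk(\M_r)\leq r$. Suppose that there are fixed $a_1,\ldots,a_{r-1}\in\Q$, possibly zero, such that
\[
\sum_{l=0}^{r-1}p^{l(rn+1)}-\sum_{l=1}^{r-1}a_lp^{u_l(n)}=0
\]
for infinitely many $n$. Pass to a subsequence along which the difference of any two of the $2r-1$ exponents is either constant or tends to $\pm\infty$. Group together the exponents whose difference is constant.

Each group contributes a fixed rational number times a power of $p$, and the exponents of different groups move apart. All these rational numbers must vanish, since otherwise the largest non-zero contribution would dominate the sum. However, the $r$ exponents $l(rn+1)$ lie in different groups, and one of these groups contains no $u_l(n)$. Its contribution is not zero, which is a contradiction.
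\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rank}]
Let $2\leq r\leq\rk(\M)$ be an integer. Every infinite subset of $\M$ has rank at least $r$. By Proposition~\ref{prop:rank} and Lemma~\ref{lem:cover}, both $E(\M)$ and $E^\T(\M)$ have packing dimension at most $\gamma_r$. We take $r=\rk(\M)$ if the rank is finite, and let $r\to\infty$ otherwise. The statement about $\M_r$ follows from this bound and from Lemmas~\ref{lem:lower} and~\ref{lem:rankMr}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The set of all multipliers has rank $2$, so the upper bounds follow from Theorem~\ref{thm:rank}. Lemma~\ref{lem:lower} with $r=2$ gives sets $Y\subset E_*\cap K$ and $Y^\T\subset E_*^\T$ of Hausdorff dimension $\gamma_2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:uniform}]
The upper bound follows from Proposition~\ref{prop:uniform} and Lemma~\ref{lem:box}. For the lower bound, let $F$ consist of $1$ and any $N-1$ elements of $\M_2$, and apply Lemma~\ref{lem:lower}.
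\end{proof}

\end{document}
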